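\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{{\cal B}}

\title{A short proof of Croot's theorem on lower level-sets of convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Croot proved that if $A$ is a dense subset of a finite abelian group, and $1_A*1_A$ is very small on a
positive proportion of the group, then $1_A*1_A$ is small at every point of a translate of a large Bohr
neighborhood. In $\Z_N$, $N$ prime, this gives an arithmetic progression of length $N^c$ in a lower
level-set of the convolution. We show that the theorem follows from Bogolyubov's argument and a single
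application of the Cauchy--Schwarz inequality. The proof needs no iteration, and it gives a smaller dimension
and a larger radius under a weaker hypothesis.
\end{abstract}

\section{Introduction}

Suppose that $A$ is a dense subset of a finite abelian group $G$, and that many elements of $G$ have few
representations as a sum of two elements of $A$. What structure must the poorly represented elements have?
For sums of three elements there is a classical answer, going back to Bogolyubov \cite{bogolyubov}: a triple
convolution is nearly constant on each translate of a suitable Bohr neighborhood. A double convolution need not
be, and Ruzsa \cite{ruzsa} constructed dense sets in $\Z_N$ whose sumsets contain no progression of length
$N^c$. Croot \cite{croot} discovered that the {\it lower} level-sets of a double convolution nevertheless behave
like those of a triple one. Here we give a direct reduction of the first case to the second.

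We first fix some notation. Throughout, $|G|=N$, and for $f,g:G\to\C$ and $\chi\in\hat G$ we put
$$
f*g(x)\ :=\ \sum_{a+b=x}f(a)g(b),\qquad \hat f(\chi)\ :=\ \sum_{x\in G}f(x)\chi(x).
$$
Thus $\widehat{f*g}=\hat f\hat g$, and the inversion formula and Parseval's identity read
$$
f(x)\ =\ N^{-1}\sum_{\chi}\hat f(\chi)\overline{\chi(x)},\qquad
\sum_\chi|\hat f(\chi)|^2\ =\ N\sum_x|f(x)|^2 .
$$
For a set $A\subseteq G$ we abbreviate $r_A:=1_A*1_A$.
\bigskip

\noindent{\bf Definition.} For $\Lambda\subseteq\hat G$ and $\rho>0$, the set
$$
\B(\Lambda,\rho)\ :=\ \{t\in G\ :\ |1-\chi(t)|\leq\rho\ \mbox{ for all }\chi\in\Lambda\}
$$
is called a {\it Bohr neighborhood} of radius $\rho$ and dimension at most $|\Lambda|$.
\bigskip

Our main result is the following form of Croot's theorem.

\begin{theorem}\label{main}
Let $A\subseteq G$ have size $\theta N>0$, and let $\delta,\eps>0$ with $\delta\theta\leq1$. Suppose that
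\begin{equation}\label{hyp}
|\{x\in G\ :\ r_A(x)<\delta^2\theta^4N/2\}|\ \geq\ \eps N.
\end{equation}
Then the level-set
\begin{equation}\label{levelset}
\{x\in G\ :\ r_A(x)<\delta\theta^2N\}
\end{equation}
contains a translate of a Bohr neighborhood of dimension at most $16\delta^{-4}\theta^{-6}\eps^{-1}$ and radius
$\delta^2\theta^3/2$.

If moreover $G=\Z_N$, where $N>1/\eps$ is prime, then (\ref{levelset}) contains an arithmetic progression of
length at least $N^c$, where $c=c(\theta,\eps,\delta)>0$.
\end{theorem}

\noindent{\bf Note:} The two side conditions cost nothing. If $\delta\theta>1$, then (\ref{levelset}) is all of
$G$, because $r_A\leq\theta N$. The condition $N>1/\eps$ is not stated in \cite{croot}, but some such condition
is needed there too: for $A=\{1,2,4\}\subseteq\Z_7$, $\delta=1/2$ and $\eps=1/7$, the hypothesis holds and
(\ref{levelset}) is $\{0\}$.
\bigskip

The original statement \cite[Theorem 4]{croot} differs from ours in three quantities:
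\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & Croot & Theorem \ref{main}\\ \hline
threshold in (\ref{hyp}) & $\delta^3\theta^6N/128$ & $\delta^2\theta^4N/2$\\
dimension & $2^{16}\delta^{-6}\theta^{-10}\eps^{-1}+1$ & $16\delta^{-4}\theta^{-6}\eps^{-1}$\\
radius & $\delta^3\theta^{4.5}\sqrt\eps/128$ & $\delta^2\theta^3/2$
\end{tabular}
\end{center}
Since $\delta\theta$, $\theta$ and $\eps$ are at most $1$, our threshold and radius are the larger ones and our
dimension is the smaller one. So Theorem \ref{main} contains Croot's theorem. As $r_A$ vanishes outside $A+A$, we
also recover the form announced in his abstract:

\begin{corollary}
The conclusions of Theorem \ref{main} hold if (\ref{hyp}) is replaced by $|A+A|\leq(1-\eps)N$.
\end{corollary}

Croot's proof, the only earlier one we know of, considers all sets whose Fourier coefficients are uniformly close
to those of $A$. An iterative algorithm produces a function $f$ such that $f*f$ controls, pointwise, the convolution
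of any two of these sets. An $L^2$ comparison of $f*f$ with $r_A$ then locates a point where $f*f$ is small,
and the result is applied to translates of $A$. He also suggests a possible route through Green's arithmetic regularity
lemma \cite{green_regular}, with much weaker bounds.

We need no auxiliary function, iteration or $L^2$ comparison. Let $L$ be the set in (\ref{hyp}). The function
$t\mapsto\sum_{x\in L}r_A(x+t)$ is a triple convolution that is small at $0$, so it is small on a Bohr
neighborhood (Lemma \ref{bogolyubov_lemma}). The Cauchy--Schwarz inequality then shows that {\it one} $x\in L$
makes $r_A(x+t)$ small for {\it all} $t$ in that neighborhood (Lemma \ref{key}). That is the whole argument.

Writing $\gamma=\delta\theta^2$, we thus pass from the level $\gamma^2N/2$ to the level $\gamma N$. The proof works
with any constant below $1$ in place of $1/2$, at the expense of the dimension and radius. Taking $\theta$ close to
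$\gamma$ in the next result shows that no constant above $1$ is admissible, so the square lost in Cauchy--Schwarz is
really there.

\begin{theorem}\label{sharp}
Fix $0<\gamma<\theta<1$ and $d\geq1$, let $G=\F_2^n$, and let $n\to\infty$. There is a set $A\subseteq G$ of size
$(\theta+o(1))N$ such that $r_A(x)=(\theta^2+o(1))N$ for all but $o(N)$ points $x$, while
$\{x:r_A(x)<\gamma N\}$ contains no translate of a Bohr neighborhood of dimension at most $d$.
\end{theorem}

Croot uses his iteration for one more theorem, on small sets that test whether $A+A$ is nearly all of $G$
\cite[Theorem 1]{croot}. For completeness we observe that it can be avoided there too, by the sampling argument
of Schapire, Freund, Bartlett and Lee \cite{sfbl}. His bound for $|S|$ is
$O(\eps^{-2}\delta^{-6}\theta^{-10}(\log N-\log(\delta\theta\eps)))$.

\begin{theorem}\label{test}
Let $N\geq2$, $0<\theta,\eps\leq1$ and $0<\delta\leq1/\theta$. There is a set $S\subseteq G$ with
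$|S|\ll\eps^{-2}\delta^{-2}\theta^{-2}\log N$ such that, whenever $|A|=\theta_0N\geq\theta N$ and
$r_A(x)>\delta\theta_0^2N$ for all $x\in S$, we have $|A+A|>(1-\eps)N$.
\end{theorem}

Section \ref{future} mentions some open questions. Section \ref{auxiliary} proves two standard lemmas, section
\ref{key_section} proves the key lemma, and section \ref{proofs} deduces the theorems. Theorems \ref{sharp} and
\ref{test} play no part in the proof of Theorem \ref{main}.

\section{Future directions}\label{future}

Conjecture 2 of \cite{croot} asks for progressions of length $\exp((\log N)^{c})$ in
$\{x\in\Z_N:r_A(x)<\gamma N\}$ when $\theta$, $\eps$ and $\gamma$ are as small as $\exp(-(\log N)^{c'})$, for
suitable positive constants in the exponents. Lemma \ref{key} turns this into a question about triple
convolutions. With $L=\Z_N\setminus(A+A)$, it would be enough to find a progression of that length on which
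$\sum_{x\in L}r_A(x+t)<\gamma^2N|L|$. Lemma \ref{bogolyubov_lemma} is too weak for this, since its dimension grows
like a power of $1/\gamma$, and we do not settle the conjecture. It would also be interesting to know the true order
of the dimension in Theorem \ref{main}.

\section{Two auxiliary lemmas}\label{auxiliary}

The first lemma is Bogolyubov's argument \cite{bogolyubov}.

\begin{lemma}\label{bogolyubov_lemma}
Let $A,L\subseteq G$ with $|L|\geq\eps N>0$, and let $\rho>0$. There is a set $\Lambda\subseteq\hat G$ with
$|\Lambda|\leq4\rho^{-2}\eps^{-1}$ such that, for all $t\in\B(\Lambda,\rho)$,
$$
\sum_{x\in L}r_A(x+t)\ \leq\ \sum_{x\in L}r_A(x)\ +\ \rho|A||L|.
$$
\end{lemma}

\noindent{\bf Proof.} Let $\Lambda=\{\chi:|\hat1_L(\chi)|\geq\rho|L|/2\}$. Parseval's identity gives
$|\Lambda|\rho^2|L|^2/4\leq N|L|$, whence the bound on $|\Lambda|$. If $t\in\B(\Lambda,\rho)$, then
$$
|\hat1_L(\chi)|\,|\chi(t)-1|\ \leq\ \rho|L|\qquad\mbox{for every }\chi\in\hat G,
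$$
since the two factors are at most $|L|$ and $\rho$ for $\chi\in\Lambda$, and at most $\rho|L|/2$ and $2$ otherwise.
By inversion and Parseval,
\begin{align*}
\sum_{x\in L}\big(r_A(x+t)-r_A(x)\big)\ &=\ N^{-1}\sum_\chi\hat1_A(\chi)^2\,\overline{\hat1_L(\chi)(\chi(t)-1)}\\
&\leq\ \rho|L|\,N^{-1}\sum_\chi|\hat1_A(\chi)|^2\ =\ \rho|A||L|. \tag*{$\blacksquare$}
\end{align*}

The second is the usual pigeonhole argument (compare \cite[sec.~4.4]{taovu}). It is needed only for the statement
about progressions.

\begin{lemma}\label{dirichlet}
Let $G=\Z_N$ with $N$ prime, let $D\geq1$ and $0<\rho\leq1$, and put $c=1/(D\log_2(16/\rho))$. If $N^c>2$ and
$|\Lambda|\leq D$, then $\B(\Lambda,\rho)$ contains an arithmetic progression of length at least $N^c$.
\end{lemma}

\noindent{\bf Proof.} Cut the unit circle into $Q=\lceil2\pi N^c/\rho\rceil$ equal arcs. As $N^c>2$, we have
$Q\leq(8/\rho)N^c<N^{c\log_2(16/\rho)}=N^{1/D}$, so $Q^{|\Lambda|}<N$. Hence there are two distinct elements of $\Z_N$
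that each $\chi\in\Lambda$ sends to a common arc. Their difference $u\neq0$ satisfies
$|1-\chi(u)|\leq2\pi/Q\leq\rho N^{-c}$ for all $\chi\in\Lambda$. The multiples $ju$ with $0\leq j<N^c$ are
therefore distinct elements of $\B(\Lambda,\rho)$. \hfill$\blacksquare$

\section{The key lemma and its proof}\label{key_section}

The following lemma converts a bound on average into a uniform bound. It assumes nothing about the structure or
size of the set $T$ of shifts.

\begin{lemma}\label{key}
Let $A,L,T\subseteq G$ with $L$ non-empty, and let $\gamma>0$. Suppose that
$$
\sum_{x\in L}r_A(x+t)\ <\ \gamma^2N|L|\qquad\mbox{for all }t\in T.
$$
Then there is an $x\in L$ such that $r_A(x+t)<\gamma N$ for all $t\in T$.
\end{lemma}

\noindent{\bf Proof.} Note that $r_A(x+t)=|(x-A)\cap(A-t)|$. If the conclusion fails, then for each $x\in L$ we can
choose $t_x\in T$ so that
$$
D_x\ :=\ (x-A)\cap(A-t_x)
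$$
has at least $\gamma N$ elements. For $x,y\in L$ we have $D_x\cap D_y\subseteq(x-A)\cap(A-t_y)$, and so
$|D_x\cap D_y|\leq r_A(x+t_y)$. The Cauchy--Schwarz inequality now gives
\begin{align*}
(\gamma N|L|)^2\ \leq\ \Big(\sum_{z\in G}\sum_{x\in L}1_{D_x}(z)\Big)^2\ &\leq\ N\sum_{x,y\in L}|D_x\cap D_y|\\
&\leq\ N\sum_{y\in L}\sum_{x\in L}r_A(x+t_y)\ <\ (\gamma N|L|)^2,
\end{align*}
a contradiction. \hfill$\blacksquare$

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Put $\gamma=\delta\theta^2$ and $\rho=\gamma^2/(2\theta)=\delta^2\theta^3/2$, and let
$L=\{x:r_A(x)<\gamma^2N/2\}$ be the set in (\ref{hyp}). Lemma \ref{bogolyubov_lemma} provides $\Lambda$, of size
at most $D:=4\rho^{-2}\eps^{-1}=16\delta^{-4}\theta^{-6}\eps^{-1}$, such that for all $t\in\B(\Lambda,\rho)$,
$$
\sum_{x\in L}r_A(x+t)\ <\ \gamma^2N|L|/2+\rho\theta N|L|\ =\ \gamma^2N|L|.
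$$
By Lemma \ref{key}, there is an $x$ such that $x+\B(\Lambda,\rho)$ lies in (\ref{levelset}). This is the first
assertion.

For the second, note that $\rho\leq1$ and $D\geq1$, and take $c$ from Lemma \ref{dirichlet}. If $N^c>2$, that lemma
supplies the progression. If $N^c\leq2$, any two points of $L$ will do: they exist because $\eps N>1$, and they lie
in (\ref{levelset}) because $\gamma\leq1$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{sharp}}

Let $A$ be the smallest Hamming ball about $0$ with $|A|\geq\theta N$, and let $e_1,\dots,e_n$ be the standard
basis. There are $O(N/\sqrt n)$ vectors of any given weight. Hence $|A|=(\theta+o(1))N$, and
$|A\triangle(A+e_i)|\leq\eta N$ for all $i$, where $\eta=O(1/\sqrt n)$.

Each non-principal $\chi$ has $\chi(e_i)=-1$ for some $i$, so
$2|\hat1_A(\chi)|=|\hat1_A(\chi)-\hat1_{A+e_i}(\chi)|\leq\eta N$. Writing $\chi_0$ for the principal character, we
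get from Parseval that
$$
\sum_x\big(r_A(x)-|A|^2/N\big)^2\ =\ N^{-1}\sum_{\chi\neq\chi_0}|\hat1_A(\chi)|^4\ \leq\ \eta^2N^3.
$$
So $r_A(x)=(\theta^2+o(1))N$ for all but $o(N)$ points $x$.

A Bohr neighborhood of dimension at most $d$ contains a subspace $V$ of codimension at most $d$. The images of at
most $d$ of the $e_i$ span $G/V$, so every coset of $V$ contains a vector $x$ of weight at most $d$. For this $x$ and
large $n$ we have $r_A(x)=|A\cap(A+x)|\geq|A|-d\eta N>\gamma N$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{test}}

Let $k=\lceil128\eps^{-1}(\delta\theta)^{-2}\rceil$ and $K=\lfloor8\eps^{-1}k\log(4N)\rfloor+1$, and let ${\cal G}$
consist of the functions $\pm\Re\chi$ and $\pm\Im\chi$ for $\chi\in\hat G$. To each average $g$ of $k$ members of
${\cal G}$, repetitions allowed, attach the set $U_g=\{x:g(x)<\delta\theta/4\}$. There are at most $(4N)^k$ such sets.

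Choose $s_1,\dots,s_K\in G$ uniformly and independently, and let $X_g$ count the $j$ with $s_j\in U_g$. If
$|U_g|\geq3\eps N/4$, then $\E\,2^{-X_g}\leq e^{-3\eps K/8}$. By Markov's inequality, $X_g\leq\eps K/4$ then has
probability at most $e^{-\eps K/8}<(4N)^{-k}$. We may therefore fix $S=\{s_1,\dots,s_K\}$ so that
\begin{equation}\label{net}
X_g>\eps K/4\qquad\mbox{whenever}\qquad|U_g|\geq3\eps N/4 .
\end{equation}

Suppose that $A$ satisfies the hypotheses of the theorem, but that $Z=G\setminus(A+A)$ has at least $\eps N$
elements. The function $h=r_A/(2|A|)$ exceeds $\delta\theta/2$ on $S$ and vanishes on $Z$. By Parseval,
$N^{-1}\sum_\chi|\hat h(\chi)|=1/2$. Taking real parts in the inversion formula, and noting that $0\in{\cal G}$, we see
that $h$ is the mean of a random member of ${\cal G}$. Let $g$ be the average of $k$ independent copies of it.
By Chebyshev's inequality, at each $x$ the event $|g(x)-h(x)|\geq\delta\theta/4$ has probability at most
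$16/(k\delta^2\theta^2)\leq\eps/8$. Therefore
$$
\E\big(X_g/K+|Z\setminus U_g|/N\big)\ \leq\ \eps/4 .
$$
Some $g$ thus has both $X_g\leq\eps K/4$ and $|U_g|\geq3\eps N/4$, contrary to (\ref{net}). \hfill$\blacksquare$

\section{Acknowledgments}

The phenomenon in Theorem \ref{main}, and the idea of controlling many translates of $A$ at once from above, are
due to Croot \cite{croot}. The proof of Lemma \ref{key} combines the familiar fact that large sets have large pairwise
intersections on average with an inclusion in the spirit of Katz and Koester \cite{katz}, to whose lemma Croot also
likens his iteration. We have not seen Lemma \ref{key} itself elsewhere. The Hamming balls in Theorem \ref{sharp} are
the finite field version of Ruzsa's niveau sets \cite{ruzsa}; see \cite{green_models}. We claim no new idea in
Theorem \ref{test}: its proof is that of the margin bound in \cite{sfbl}, applied to characters sampled as
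in Croot, {\L}aba and Sisask \cite{cls}, a device that goes back to Maurey.

\end{document}
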